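\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Index}{\mathsf{INDEX}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lev}{\operatorname{lev}}

\title{Bounding Streaming Colorability in Near-Linear Space\\ via Nested Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many colors a single-pass streaming algorithm needs for $q$-colorable graphs when its memory is close to linear. In the problem $\Col(q,Q)$, the edges of an $n$-vertex graph $G$ arrive one at a time, and the algorithm must tell $\chi(G)\le q$ from $\chi(G)\ge Q$.

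Assadi, Sundaresan, and Yazdanyar (SODA 2026) proved lower bounds for $Q=2^{\Omega(q)}$ in adversarial order, and handled the gap $q$ versus $q^t$ in random order with $\tO(n^{1+1/t})$ space. They asked how large $Q$ must be in adversarial order, and whether their random-order tradeoff is optimal. We prove that in adversarial order $\Col(10,Q)$ requires $n^{1+\Omega(1/\log^*Q)}$ bits. Thus space $n^{1+\eps}$ forces $Q$ to be a tower of height $\Omega(1/\eps)$, and space $\tO(n)$ forces $Q\ge n^{1/(\log\log n)^{2+o(1)}}$. We also show that the random-order tradeoff is not optimal: the same space suffices for $Q=q^{O(\log t)}$. For fixed $q$, this is a polylogarithmic gap in $\tO(n)$ space.

The lower bound is a reduction from $\Index$, like that of Sharma and Velusamy (ESA 2026), which stores a string in a non-redundant instance and reads one bit through a witness assignment. We nest $\Index$ instances $\log Q$ times. The main ingredient is a coloring theorem that merges all the nested witnesses into one assignment with ten colors.
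\end{abstract}

\tableofcontents

\section{Introduction}

Graph coloring is one of the basic constraint satisfaction problems (CSPs), and it has been studied at length in the streaming model. Much of that work uses about $\Delta$ colors, where $\Delta$ is the maximum degree, and obtains \emph{semi-streaming} algorithms, that is, algorithms with $\tO(n)$ bits of memory \cite{ACK19,AKM23,FH26}. Exact satisfiability is also well understood. Sharma and Velusamy \cite{SV26} showed that its single-pass space complexity is determined by \emph{non-redundancy}, and Brakensiek, Putterman, Sharma, and Velusamy \cite{BPSV26} extended this to CSPs without literals over any finite domain. In particular, deciding $q$-colorability takes quadratic space for every $q\ge3$. Far less is known when the algorithm is allowed a gap.

For $q<Q$, let $\Col(q,Q)$ be the problem of accepting graphs with $\chi(G)\le q$ and rejecting graphs with $\chi(G)\ge Q$. Assadi, Sundaresan, and Yazdanyar \cite{ASY26} began the systematic study of this problem. In adversarial order, they proved that $Q=2^{\Omega(q)}$ requires $n^{2-o(1)}$ space, and that $Q=\tO(q\sqrt n)$ is possible in semi-streaming space. In random order, they distinguished $\chi(G)\le q$ from $\chi(G)>q^t$ in $\tO(n^{1+1/t})$ space. Thoumi \cite{Tho26} later solved $\Col(3,7)$ in $\tO(n^{3/2})$ space in adversarial order, and obtained $Q=\lceil n^{1/3}\rceil$ in semi-streaming space for $q=3$. For fixed $q$, the published lower bounds that we know of stop at a constant $Q$, whatever the order of the stream. Several of the open problems in \cite{ASY26} are forms of the following question.

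\begin{center}
\emph{For fixed $q$, how large must $Q$ be for $\Col(q,Q)$ to be solvable in near-linear space?}
\end{center}

We show that the answer depends drastically on the order of the edges. In adversarial order, the space exponent can approach $1$ only at the rate of the iterated logarithm.

\begin{theorem}[Main result]\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $Q\ge 11$ with
\[
\log Q\le \frac{c\log n}{(\log\log n\cdot\log^*n)^2},
\]
every randomized single-pass algorithm for $\Col(10,Q)$ in adversarial order uses at least $n^{1+c/\log^*Q}$ bits. This holds even if the algorithm has to reject only graphs that contain a clique of size $Q$.
\end{theorem}

For random order, the authors of \cite{ASY26} ask whether their tradeoff between $n^{1+1/t}$ and $q^t$ is optimal. Our second result settles this question: the exponent $t$ can be replaced by $O(\log t)$.

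\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $q\ge2$ and $2\le t\le\log n$, the problem $\Col(q,q^{C\log t})$ has a single-pass algorithm in random order that uses $(q\log n)^C\,n^{1+1/t}$ bits.
\end{theorem}

The table gives the resulting bounds on the least feasible $Q$, for fixed $q\ge10$.

\begin{center}
\begin{tabular}{llll}
\toprule
Order & Space & Known from \cite{ASY26} & This paper\\
\midrule
adversarial & $n^{1+\eps}$ & $\ge 2^{\Omega(q)}$ & $\ge$ a tower of height $\Omega(1/\eps)$\\
adversarial & $\tO(n)$ & $\ge 2^{\Omega(q)}$ & $\ge n^{1/(\log\log n)^{2+o(1)}}$\\
random & $n^{1+\eps}$ & $\le q^{O(1/\eps)}$ & $\le q^{O(\log(1/\eps))}$\\
random & $\tO(n)$ & $\le n^{O(1/\log\log n)}$ & $\le(\log n)^{O(\log q)}$\\
\bottomrule
\end{tabular}
\end{center}

These results do not answer the adversarial question completely. A gap remains between our lower bound and the $\tO(\sqrt n)$ upper bound. Theorem~\ref{thm:lower} also says nothing about $3\le q\le9$, whereas \cite{ASY26} single out $q=3$. Theorem~\ref{thm:upper} concerns the decision problem, as does the question it answers, and its algorithm does not output a coloring.

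An iterated logarithm also appears in a recent lower bound of Faghfoor Maghrebi \cite{Fag26} for \emph{online} coloring. That model has irrevocable decisions and unlimited memory, and we do not use results about it.

\subsection{Technical overview}

\paragraph{Upper bound.}
A coloring that is proper on $ns$ sampled edges leaves roughly a $1/s$ fraction of all edges monochromatic. Repeating this $t$ times gives the tradeoff of \cite{ASY26}. We search a much smaller family of labelings. A small set of \emph{pivots} is given lists of forbidden colors, and every other vertex takes a color that its neighboring pivots allow. This builds on colorability testers \cite{GGR98,AK02}. Since the family is small, a tiny sample identifies a good member, as in Occam's razor \cite{BEHW87}. One phase then reduces the average degree from $D$ to about $D^{7/8}$, so $O(\log t)$ phases suffice. The edges read during these phases are lost. They form a small random part of the graph, and deleting such a part is unlikely to destroy a large chromatic number.

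\paragraph{Lower bound.}
Each level of our reduction resembles the reduction of Sharma and Velusamy \cite{SV26}, which works as follows. Alice encodes her input to $\Index$ as a subset of a non-redundant instance. Every constraint has a \emph{witness}, an assignment that violates this constraint and no other. Bob appends a suffix that admits the witness of his constraint and conflicts with the constraint itself. For example, an edge of a complete bipartite graph has a witness $3$-coloring: give both of its ends color $1$, and give the rest of the two sides colors $2$ and $3$.

Two players cannot prove a gap beyond $q^2$, since Alice can send a coloring of her graph. In our reduction, Bob's suffix is another $\Index$ instance, placed on the vertices that Alice's witness colors alike. For this set to be large, the witness must violate a whole induced matching, which we obtain from the construction of Behrend and of Ruzsa and Szemer\'edi \cite{Beh46,RS78}. After $p$ levels of nesting, the queried constraints form a clique of size $2^p$. Hiding a clique recursively in this manner is the approach of \cite{ASY26}. There every level uses fresh colors, which limits the gap to $2^{O(q)}$. Our task is to reuse colors.

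Reuse is easy if the levels act on disjoint coordinates of the vertex names. But then each level has only a $1/p$ fraction of the coordinates, and the exponent is $1+O(1/p)$. We instead let the levels share coordinates, so that any two overlap in an $O(\eps)$ fraction. Each vertex has a \emph{profile} in $[0,1]^p$, whose $k$th entry measures how far the vertex is from the matching queried at level $k$. The difficult edges erase the leading $1$ of a profile and change every later entry by at most $\eps$.

\begin{theorem}[informal version of Theorem~\ref{thm:profile}]
For some $\eps=\Omega(1/\log^*p)$, the graph of these moves on $[0,1]^p$ is $5$-colorable.
\end{theorem}

When the first several nonzero entries of a profile are close to $1$, their positions can be read despite the noise, and we color them by the method of Cole and Vishkin \cite{CV86}. Otherwise some early entry is ambiguous. Such an entry moves closer to the front at each step, so we can use it as a clock and color by the time it shows.

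\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} draws the consequences of the two theorems and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves the coloring theorem, builds the hard instances, and derives Theorem~\ref{thm:lower}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Graphs and colorings}
All graphs are simple. A \emph{labeling} is any map from the vertices to a finite set, and an edge is \emph{monochromatic} if its ends have the same label. Pairing two colorings shows that $\chi(G_1\cup G_2)\le\chi(G_1)\chi(G_2)$. This has the following standard consequence.

\begin{lemma}\label{lem:delete}
Suppose $\chi(G)>K^2$. Let $E_1,\dots,E_k$ be identically distributed random edge sets that are always pairwise disjoint. Then $\Pr[\chi(G-E_1)\le K]\le 1/k$.
\end{lemma}
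\begin{proof}
Any two of the graphs $G-E_i$ have union $G$. Hence at most one of them is $K$-colorable.
\end{proof}

\subsection{Streaming problems}
An algorithm knows $n$, reads each edge once, and must answer correctly with probability at least $2/3$. In \emph{adversarial order}, this is required for every fixed ordering of the edges. In \emph{random order}, the ordering is uniformly random and the probability is also over the ordering. Running time is unrestricted. The space bound applies on every input, as an algorithm can always stop when it reaches the bound.

\paragraph{General notation.}
We write $[k]=\{1,\dots,k\}$. Logarithms are to base $2$, except for $\ln$, and $\log^*$ is the iterated logarithm. We use Chernoff's bound mostly in this form: a sum of independent $[0,1]$-valued variables with mean at least $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Main Results and Upper Bounds}\label{sec:upper}

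Theorems~\ref{thm:lower} and~\ref{thm:upper} give the following separation between the two orders.

\begin{corollary}
Fix $q\ge10$.
\begin{enumerate}
\item[(a)] For small fixed $\eps>0$ and fixed $Q$, solving $\Col(q,Q)$ in $O(n^{1+\eps})$ space in adversarial order requires $\log^*Q=\Omega(1/\eps)$. In random order, $Q=(1/\eps)^{O(\log q)}$ suffices.
\item[(b)] Solving $\Col(q,Q)$ in $\tO(n)$ space in adversarial order requires $Q\ge n^{1/(\log\log n)^{2+o(1)}}$. In random order, $Q=(\log n)^{O(\log q)}$ suffices.
\end{enumerate}
\end{corollary}
\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lower}, since $n^{c/\log^*n}$ exceeds every power of $\log n$. For the upper bounds, take $t=\lceil2/\eps\rceil$ and $t=\log n$ in Theorem~\ref{thm:upper}.
\end{proof}

We now prove Theorem~\ref{thm:upper}. Put
\[
\lambda=q\log n,\qquad T=\lceil\log_{8/7}t\rceil,\qquad \alpha=\frac1{40T}.
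\]
In this section, $\tO$ hides a power of $\lambda$ with an absolute exponent. We may assume that $n$ exceeds any fixed power of $\lambda$, since otherwise we can store the graph. In particular, $n$ is large, $q\le n$, and $\alpha\ge1/\lambda$.

Assume for now that the number of edges is known. The algorithm runs $T$ \emph{phases}, each of which reads four consecutive segments of the stream. Segment 1 contains each unread edge independently with probability $\alpha$. After that, each unread edge independently falls in each of segments 2, 3, and 4 with probability $\alpha$. Because the order is uniformly random, the algorithm obtains these distributions by drawing the segment lengths from binomial and multinomial distributions.

\begin{lemma}[One phase]\label{lem:phase}
There is a constant $C_0\ge1$ with the following property. Let $\lambda\le\theta\le n^{1/8}$. At the start of a phase, let $R$ be a $q$-colorable graph consisting of at most $n\theta^8$ unread edges, which the algorithm can recognize on arrival. With $\tO(n)$ further bits, the algorithm can compute a labeling with $2q+1$ labels such that, with probability $1-O(1/\lambda)$, at most $\lambda^{C_0}n\theta^7$ edges of $R$ are both unread and monochromatic at the end of the phase.
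\end{lemma}

\begin{proof}
We ignore all edges outside $R$. Each use of Markov's inequality below loses a factor $\lambda$ and fails with probability at most $1/\lambda$. The phase reports failure if it exceeds its space bound or cannot find a required coloring.

\emph{High vertices.} Call a vertex \emph{high} if it has more than $2\alpha\theta^9$ edges in segment 1, and \emph{low} otherwise. By Chernoff's bound, with probability at least $1-1/n$, all high vertices have degree at least $\theta^9$ in $R$ and all low vertices have degree at most $4\theta^9$. There are then at most $2n/\theta$ high vertices. Condition on such a segment 1, and delete its edges from $R$.

In segment 2, store each edge between high vertices with probability $\theta^{-8}$. This stores at most $n$ edges in expectation. Label the high vertices by a proper $q$-coloring of the stored edges, using a palette reserved for them. A fixed coloring with $k$ monochromatic edges is proper on the sample with probability at most $e^{-\alpha k/\theta^8}$. A union bound over at most $q^{2n/\theta}$ colorings shows that $\tO(n\theta^7)$ edges between high vertices are monochromatic, with probability at least $1-1/n$.

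\emph{Hypotheses.} Let $R_0$ be the subgraph of $R$ induced by the low vertices. From now on, neighbors are taken in $R_0$. Put each low vertex into a set $Z$ independently with probability $\zeta=3\ln n/(\alpha\theta^5)\le1$. A \emph{hypothesis} $S$ assigns a set $S_z\subseteq[q]$ to each $z\in Z$.

The \emph{pivots} of a low vertex $x\notin Z$ form a random set that contains each neighbor of $x$ in $Z$ independently with probability $\alpha$. Different vertices have independent pivot sets. Under $S$, the label of $x$ is the least color that lies in $S_z$ for none of its pivots $z$. If there is no such color, the label is $\bot$. For fixed $Z$, let $\pi_S(e)$ be the probability that the edge $e$ is monochromatic, and put
\[
\cost(S)=\sum_{e\in E(R_0-Z)}\pi_S(e).
\]

\emph{A cheap hypothesis exists.} Fix a proper $q$-coloring $\varphi$ of $R_0$. Let $L(y)$ be the set of colors that appear on fewer than $\theta^5$ neighbors of $y$. Choose $Z'\subseteq Z$ by keeping each element independently with probability $\theta^{-2}$. Set $S_z=\{\varphi(z)\}\cup L(z)$ for $z\in Z'$, and $S_z=\{\varphi(z)\}$ for $z\in Z\setminus Z'$.

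Over the choice of $Z$, $Z'$, and the pivots, a given neighbor of $x$ is a pivot with probability $3\ln n/\theta^5$. It is a pivot in $Z'$ with probability $3\ln n/\theta^7$. Hence, with probability at least $1-2/n$, the following hold for all low $x\notin Z$ and all colors $c$.
\begin{enumerate}
\item[(i)] If $c\notin L(x)$, then $x$ has a pivot $z$ with $\varphi(z)=c$.
\item[(ii)] If at least $\theta^7$ neighbors $y$ of $x$ have $c\in L(y)$, then some such $y$ is a pivot of $x$ in $Z'$.
\end{enumerate}
Suppose that they hold and that $x$ has label $c\in[q]$. By (i), every neighbor $y$ with label $c$ has $c\in L(y)$. By (ii), there are fewer than $\theta^7$ such neighbors. So at most $n\theta^7$ edges are monochromatic with a label in $[q]$.

A vertex $x$ gets $\bot$ only if $\varphi(x)$ is forbidden, which requires a pivot $z\in Z'$ with $\varphi(x)\in L(z)$. At most $nq\theta^5$ ordered pairs $(x,z)$ of neighbors satisfy $\varphi(x)\in L(z)$. The expected number of vertices labeled $\bot$ is therefore at most $3qn\ln n/\theta^2$. Each has degree at most $4\theta^9$. Altogether $\mathbb E[\cost(S)]=\tO(n\theta^7)$.

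By Markov's inequality, we may assume that $|Z|=\tO(n/\theta^5)$ and that some hypothesis $S^*$ has cost $\tO(n\theta^7)$.

\emph{Finding a cheap hypothesis.} In segment 2, store each edge of $R_0-Z$ with probability $\sigma=\theta^{-12}$. Let $H$ be the stored graph, and let $V(H)$ be the set of ends of its edges. In segment 3, store all edges of $R_0$ between $V(H)$ and $Z$, and use them as the pivot sets of $V(H)$. Let $X_S$ be the number of monochromatic edges of $H$ under $S$. Choose a hypothesis $\widehat S$ that minimizes $X_S$.

In expectation, $H$ has at most $n/\theta^4$ edges, and segment 3 stores at most $2(n/\theta^4)\cdot4\theta^9\cdot\zeta=\tO(n)$ edges. Every expected degree in $H$ is at most $4\theta^{-3}\le1$. So $H$ has maximum degree at most $\lambda$ with probability at least $1-1/n$, and then it is a union of at most $2\lambda$ matchings.

Let $B=\lambda^{C_1}n\theta^7$ for a large constant $C_1$, and let $\mu=\alpha\sigma B=\alpha\lambda^{C_1}n/\theta^5$. Fix $Z$ and a hypothesis $S$ with $\cost(S)\ge B$. Except with probability $e^{-\mu/8}$, we have $\sum_{e\in H}\pi_S(e)\ge\mu/2$. One of the matchings then has $\pi_S$-weight at least $\mu/(4\lambda)$. Given $H$, the edges of a matching are monochromatic independently. Thus $X_S\ge\mu/(8\lambda)$, except with probability $e^{-\mu/(32\lambda)}$.

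There are $2^{q|Z|}=2^{\tO(n/\theta^5)}$ hypotheses, and $n/\theta^5\ge1$. For large $C_1$, a union bound therefore covers all hypotheses of cost at least $B$, with failure probability $O(1/\lambda)$. Also $\mathbb E[X_{S^*}]=\alpha\sigma\cost(S^*)\le\mu/(8\lambda^2)$, so $X_{S^*}<\mu/(8\lambda)$ with probability at least $1-1/\lambda$. It follows that $\cost(\widehat S)<B$.

\emph{Labeling.} Give the label $\bot$ to $Z$. Label the other low vertices under $\widehat S$, using their edges to $Z$ in segment 4 as pivot sets. This takes $q$ bits per vertex. The choice of $\widehat S$ did not involve the edges from $Z$ to vertices outside $V(H)$. Hence the expected number of monochromatic edges of $R_0$ that avoid $Z\cup V(H)$ is at most $B$. The number of edges of $R_0$ that meet $Z\cup V(H)$ is at most $4\theta^9(|Z|+|V(H)|)=\tO(n\theta^5)$. A last use of Markov's inequality completes the proof.
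\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $D_0=n$ and $D_{i+1}=\lambda^{C_0}D_i^{7/8}$. Then
\[
D_i=\lambda^{8C_0}\bigl(n/\lambda^{8C_0}\bigr)^{(7/8)^i}\in[\lambda^8,n],
\qquad D_T=\tO(n^{1/t}).
\]
In phase $i+1$, apply Lemma~\ref{lem:phase} with $\theta=D_i^{1/8}$, where $R$ consists of the unread edges that are monochromatic under all earlier labelings. After $T$ phases, store every remaining edge that is monochromatic under all $T$ labelings. Accept if no phase failed, at most $nD_T$ edges are stored, and these edges form a $q$-colorable graph. The space used is $\tO(n^{1+1/t})$.

If $\chi(G)\le q$, the algorithm accepts with probability $1-O(T/\lambda)=1-o(1)$.

Let $K=q(2q+1)^T$, and let $G'$ consist of the edges left after the $T$ phases. If the algorithm accepts, then $\chi(G')\le K$. Each edge belongs to $G'$ independently with probability at least $1-4\alpha T=9/10$. We can therefore couple $G'$ to contain $G-E_1$, where $E_1,\dots,E_{10}$ is a uniformly random assignment of the edges to ten parts. By Lemma~\ref{lem:delete}, a graph with $\chi(G)>K^2$ is accepted with probability at most $1/10$.

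Finally, suppose that the number $m$ of edges is unknown. For each of the $O(\log n)$ possible values $m'=\lceil1.05^i\rceil$, run the algorithm on the first $m'$ edges. Report the answer for the largest $m'\le m$. This run sees $G$ minus a uniformly random set of at most $m/20$ edges, in random order. If $\chi(G)>K^4$, Lemma~\ref{lem:delete} shows that the graph it sees has chromatic number greater than $K^2$ with probability at least $19/20$. The total error is below $1/3$, and $K^4=q^{O(\log t)}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. In $\Index_N$, Alice holds $Y\in\{0,1\}^N$ and sends one message to Bob, who holds $i\in[N]$ and must output $Y_i$. We need the usual bound in the case of a small advantage.

\begin{lemma}[see \cite{Abl96,ANTV02}]\label{lem:index}
Suppose that a public-coin protocol for $\Index_N$ is correct with probability at least $1/2+\gamma$, where $\gamma>0$ and $Y$ and $i$ are independent and uniform. Then its message has at least $2\gamma^2N$ bits.
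\end{lemma}

Indeed, by Fano's inequality the message carries at least $(1-h(1/2+\gamma))N\ge2\gamma^2N$ bits of information about $Y$, where $h$ is the binary entropy.

\subsection{Coloring the profiles}

Call a sequence \emph{proper} if no two consecutive terms are equal. The next lemma is the color reduction of Cole and Vishkin \cite{CV86}, in the form given by Naor and Stockmeyer \cite{NS95}.

\begin{lemma}\label{lem:cv}
For every $p\ge2$ there are an integer $r=O(\log^*p)$ and a map $g$ from proper sequences in $[p+2]^r$ to $\{1,2,3\}$ such that $g(k_1,\dots,k_r)\ne g(k_2,\dots,k_{r+1})$ for every proper sequence $(k_1,\dots,k_{r+1})$ over $[p+2]$.
\end{lemma}
\begin{proof}
For length $1$, the identity map has the required property with $p+2$ colors. Suppose that $g$ has it for length $r$ with at most $\binom{2s}{s}$ colors. Identify these colors with $s$-subsets of $[2s]$, and put
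\[
g'(k_1,\dots,k_{r+1})=\min\bigl(g(k_1,\dots,k_r)\setminus g(k_2,\dots,k_{r+1})\bigr).
\]
Then $g'$ has the property with $2s$ colors. After $O(\log^*p)$ such steps, four colors remain. Finally, increase the length by two. Use the color of the middle window if it is not $4$, and otherwise use the least color that differs from those of the two outer windows.
\end{proof}

\begin{theorem}[Profile Coloring Theorem]\label{thm:profile}
Let $r$ be as in Lemma~\ref{lem:cv}, and let $\eps=2/(25r)$. For $f,f'\in[0,1]^p$, write $f\to f'$ if there is an index $j$ such that
\[
f_k=f'_k=0\ \ (k<j),\qquad f_j=1,\ f'_j=0,\qquad |f_k-f'_k|\le\eps\ \ (k>j).
\]
Then there is a map $\kappa:[0,1]^p\to[5]$ such that $\kappa(f)\ne\kappa(f')$ whenever $f\to f'$.
\end{theorem}
\begin{proof}
Call $k$ a \emph{link} of $f$ if $f_k\ge1/2$, and let $\rho_k(f)$ be the number of links smaller than $k$. Define the ambiguity of an entry and the \emph{clock} of $f$ by
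\[
\delta_k(f)=\min\{f_k,\,1-f_k,\,1/4\},\qquad
\tau(f)=\max_{k\in[p]}\bigl(\delta_k(f)-3\eps\rho_k(f)\bigr).
\]
The term $k=1$ shows that $\tau(f)\ge0$. The \emph{word} of $f$ lists its links in increasing order and then continues $p+1,p+2,p+1,p+2,\dots$ forever. It is a proper sequence.

If $\tau(f)=0$, let $\kappa(f)$ be the value of $g$ on the first $r$ letters of the word. If $\tau(f)>0$, let $\kappa(f)$ be $4$, $5$, or $1$ according as $\lceil\tau(f)/(2\eps)\rceil$ is $1$, $2$, or $0$ modulo $3$.

Fix $f\to f'$, with index $j$. We first claim that
\begin{equation}\label{eq:clock}
\tau(f)>0\ \Longrightarrow\ 2\eps\le\tau(f')-\tau(f)\le4\eps,
\qquad
\tau(f)=0\ \Longrightarrow\ \tau(f')\le4\eps.
\end{equation}
All indices $k\le j$ contribute $0$ to both maxima, so the claim holds if $j=p$. Otherwise, let $k^*$ be the first index after $j$ that is a link of exactly one of $f$ and $f'$. If there is none, let $k^*=p$. In the first case, both $f_{k^*}$ and $f'_{k^*}$ are within $\eps\le1/4$ of $1/2$, so both ambiguities have the largest possible value $1/4$. Since $\rho_k$ is nondecreasing in $k$, the indices after $k^*$ can be dropped from both maxima. For $j<k\le k^*$, we have
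\[
\rho_k(f')=\rho_k(f)-1\qquad\text{and}\qquad|\delta_k(f')-\delta_k(f)|\le\eps.
\]
Each of these terms therefore increases by an amount in $[2\eps,4\eps]$. This proves \eqref{eq:clock}.

Consider now the three possible cases.
\begin{enumerate}
\item Suppose $\tau(f)>0$. By \eqref{eq:clock}, the integer $\lceil\tau/(2\eps)\rceil$ increases by $1$ or $2$, so the color changes.
\item Suppose $\tau(f)=0<\tau(f')$. Then $\kappa(f)\in\{1,2,3\}$, while \eqref{eq:clock} gives $\kappa(f')\in\{4,5\}$.
\item Suppose $\tau(f)=\tau(f')=0$. Every $k$ with $\rho_k(f)\le r$ has $\delta_k(f)\le3\eps r<1/4$. If also $k>j$, then $k$ is a link of both profiles or of neither. So if the word of $f$ begins $k_1,\dots,k_{r+1}$, where $k_1=j$, then the word of $f'$ begins $k_2,\dots,k_{r+1}$. Lemma~\ref{lem:cv} gives $\kappa(f)\ne\kappa(f')$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Overlapping levels}

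By rounding up, we may assume that $Q=2^p$ with $p\ge4$. Take $r$ and $\eps$ from Theorem~\ref{thm:profile}, and set
\[
a=50r=4/\eps,\qquad b=\lceil6a\ln p\rceil.
\]
Let $d\ge100(p+a)$ be an integer to be chosen later, and let $P=d^3$. Our vertex names come from the group
\[
\Gamma=(\mathbb Z_P^d)^{[b]\times[a]},\qquad |\Gamma|=d^{3dab}.
\]
We call the elements of $[b]\times[a]$ \emph{blocks}, and write $x_c\in\mathbb Z_P^d$ for the entry of $x\in\Gamma$ in block $c$.

Level $j$ will act on a set $I_j$ of $b$ blocks. We need these sets to form a design, as in \cite{NW94}:
\begin{equation}\label{eq:design}
|I_j\cap I_k|\le 2b/a\qquad\text{for all }j\ne k.
\end{equation}
To obtain one, let each $I_j$ contain one uniformly random block from each row $\{i\}\times[a]$. A given pair violates \eqref{eq:design} with probability at most $e^{-b/(3a)}\le p^{-2}$. Hence some choice works for all pairs.

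Vectors in $\{0,\dots,d-1\}^d$ have at most $d^3$ different lengths. So some set $A$ of at least $d^{d-3}$ of them lies on a sphere about the origin \cite{Beh46}. For distinct $v,w\in A$,
\begin{equation}\label{eq:sphere}
\langle v,v-w\rangle=\tfrac12\|v-w\|^2\in\{1,\dots,P-1\}.
\end{equation}
We regard $A$ as a subset of $\mathbb Z_P^d$. Consider the elements of $\Gamma$ that have entries in $A$ on $I_j$ and are zero elsewhere. Choose greedily among them a set $\mathcal W_j$ whose members pairwise differ in at least $b/2$ blocks. Each choice excludes at most $2^b|A|^{b/2}$ elements, so
\[
|\mathcal W_j|\ge 2^{-b}|A|^{b/2}\ge M:=d^{(d-5)b/2}.
\]

We now choose random \emph{special directions} $y_1,\dots,y_p$ and subgroups $\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_p$. Given $\Gamma_{j-1}$, use a fixed rule to pick a coset of $\Gamma_{j-1}$ containing as many elements of $\mathcal W_j$ as possible, and one such element $o_j$. Put
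\[
W_j=(\mathcal W_j-o_j)\cap\Gamma_{j-1}.
\]
Draw $y_j$ uniformly from $W_j$. Define a homomorphism $\Lambda_j:\Gamma\to\mathbb Z_P^{I_j}$ and the next subgroup by
\[
\Lambda_j(x)_c=\langle(y_j+o_j)_c,\,x_c\rangle,\qquad \Gamma_j=\Gamma_{j-1}\cap\ker\Lambda_j.
\]
Every $\Gamma_j$ has index at most $L:=P^{bp}$ in $\Gamma$, so $|W_j|\ge M/L$.

\begin{lemma}\label{lem:step}
Let $w\in W_j\setminus\{y_j\}$. Then $\Lambda_k(w-y_j)$ is zero for $k<j$, has at least $b/2$ nonzero coordinates for $k=j$, and has at most $2b/a$ nonzero coordinates for $k>j$.
\end{lemma}
\begin{proof}
The first statement holds because $w,y_j\in\Gamma_{j-1}$. The elements $w+o_j$ and $y_j+o_j$ of $\mathcal W_j$ differ in at least $b/2$ blocks, and each such block gives a nonzero coordinate by \eqref{eq:sphere}. The last statement follows from \eqref{eq:design}, since $w-y_j$ is supported on $I_j$.
\end{proof}

\subsection{The hard instances}

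The vertex set is $\{0,1\}^p\times\Gamma$. Draw $s\in\Gamma$ uniformly and independently of the special directions, and put $X_j=s+\Gamma_j$. The \emph{offset} of a vertex $(u,z)$ is
\[
z-s-\sum_{i=1}^pu_iy_i.
\]
Exactly $Q$ vertices have offset $0$, one for each $u$. They will form the hidden clique.

\paragraph{Merges and candidates.}
A \emph{merge} of level $j$ is a tuple $\nu=(j;u_{j+1},\dots,u_p)$, where $u_{j+1},\dots,u_p$ are bits. There are $Q-1$ merges. For $\sigma\in\{0,1\}$ and $x\in\Gamma$, define the vertex set
\[
V_\nu(\sigma,x)=\Bigl\{\Bigl(u,\ x+\sum_{i<j}u_iy_i\Bigr)\ :\ u_j=\sigma,\ u\text{ agrees with }\nu\text{ after position }j\Bigr\}.
\]
A \emph{candidate} of $\nu$ is a pair $(x,w)\in X_{j-1}\times W_j$, and $w$ is its \emph{direction}. It stands for the complete bipartite graph between $V_\nu(0,x)$ and $V_\nu(1,x+w)$. Distinct candidates have no edge in common, whether or not they belong to the same merge.

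Put $x_\nu=s+\sum_{i>j}u_iy_i$, which lies in $X_{j-1}$. The \emph{special candidate} of $\nu$ is $(x_\nu,y_j)$. The vertices on the two sides of a candidate $(x,w)$ have offsets
\begin{equation}\label{eq:offset}
x-x_\nu\qquad\text{and}\qquad x-x_\nu+(w-y_j),
\end{equation}
and both lie in $\Gamma_{j-1}$. In particular, the $Q-1$ special candidates together form the complete graph on the vertices of offset $0$. Two such vertices are joined at the level of the last position in which their strings $u$ differ.

\paragraph{The stream.}
Each merge has at least $|\Gamma|M/L^2$ candidates. Let
\[
N=\Bigl\lfloor\frac{|\Gamma|M}{12QL^2}\Bigr\rfloor.
\]
Given a bit $\beta_\nu$ for each merge, we define a random stream $G_\beta$.

Each merge $\nu$ has a list of $N$ entries, each consisting of a candidate and a bit. The entry in a uniformly random position is the \emph{special entry}. It holds the special candidate and the bit $\beta_\nu$. The other entries are \emph{ordinary}. They hold independent uniform candidates of $\nu$ and independent uniform bits.

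A vertex is \emph{retired at level $j$} if it lies in the candidate of an ordinary entry of level $j$ whose direction is $y_j$. This does not depend on the bit of that entry.

The stream goes through the merges in a fixed order of nondecreasing level, and through the candidates of each merge in a fixed order. It inserts the edges of a candidate of level $j$ exactly when both of the following hold:
\begin{itemize}
\item some entry of the merge holds this candidate with bit $1$;
\item no vertex of the candidate is retired at a level below $j$.
\end{itemize}

\begin{lemma}\label{lem:no}
If all $\beta_\nu=1$, then $G_\beta$ contains a clique of size $Q$ with probability at least $11/12$.
\end{lemma}
\begin{proof}
By \eqref{eq:offset}, a candidate with direction $y_j$ contains a vertex of offset $0$ only if it is the special candidate. The probability that some ordinary entry holds the special candidate of its merge is at most $QN\cdot L^2/(|\Gamma|M)\le1/12$. If this does not happen, no vertex of offset $0$ is retired. All special candidates are then inserted.
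\end{proof}

The next lemma supplies one assignment that serves as the witness for all levels.

\begin{lemma}\label{lem:yes}
If all $\beta_\nu=0$, then $G_\beta$ is always $10$-colorable.
\end{lemma}
\begin{proof}
For a vertex $v=(u,z)$ with offset $\bar z$, define its profile $f(v)\in[0,1]^p$ by
\[
f_k(v)=\min\Bigl\{1,\ \frac2b\cdot\#\{c\in I_k:\Lambda_k(\bar z)_c\ne0\}\Bigr\}.
\]
Let $\lev(v)$ be the least $k$ such that $f_k(v)>0$ or $v$ is retired at level $k$. Define the \emph{side} of $v$ to be the bit $u_{\lev(v)}$, or $0$ if there is no such $k$. Color $v$ by the pair consisting of its side and $\kappa(f(v))$, with $\kappa$ from Theorem~\ref{thm:profile}. This uses at most ten colors.

Let $vv'$ be an inserted edge of level $j$ and direction $w$. By \eqref{eq:offset}, the first $j-1$ entries of both profiles are zero. Neither end is retired below level $j$. The strings $u$ of the two ends differ in position $j$. Consequently, if $\lev(v)=\lev(v')=j$, the two ends have different sides. There are three cases.
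\begin{enumerate}
\item Suppose $w=y_j$. The edge comes from an ordinary entry, since special entries have bit $0$. Both ends are therefore retired at level $j$, and their sides differ.
\item Suppose $w\ne y_j$ and both $f_j(v)$ and $f_j(v')$ are positive. Again $\lev(v)=\lev(v')=j$, and the sides differ.
\item Suppose $w\ne y_j$ and, say, $f_j(v')=0$. The two offsets differ by $\pm(w-y_j)$. Lemma~\ref{lem:step} gives $f_j(v)=1$ and $|f_k(v)-f_k(v')|\le4/a=\eps$ for all $k>j$. Thus $f(v)\to f(v')$, and $\kappa$ separates the two ends.\qedhere
\end{enumerate}
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
Any single-pass algorithm that distinguishes $10$-colorable graphs on $\{0,1\}^p\times\Gamma$ from graphs containing a clique of size $Q$ uses at least $N/(32Q^2)$ bits.
\end{lemma}
\begin{proof}
For $0\le t\le Q-1$, let $\beta^t$ give the bit $0$ to the first $t$ merges and the bit $1$ to the rest. By Lemma~\ref{lem:yes}, the algorithm accepts $G_{\beta^{Q-1}}$ with probability at least $2/3$. By Lemma~\ref{lem:no}, it accepts $G_{\beta^0}$ with probability at most $1/3+1/12$. So for some $t$, it accepts $G_{\beta^t}$ with probability at least $1/(4Q)$ more than $G_{\beta^{t-1}}$. Let $\nu$ be the $t$th merge, and let $j$ be its level.

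Condition on $y_1,\dots,y_{j-1}$ and $X_{j-1}$. These determine the candidates of every merge of level at most $j$. Under this conditioning, $s$ is uniform in $X_{j-1}$ and independent of $y_j,\dots,y_p$. Since $x_\nu-s\in\Gamma_{j-1}$ depends only on those directions, $x_\nu$ is also uniform in $X_{j-1}$ and independent of them. Thus the special candidate $(x_\nu,y_j)$ is uniform in $X_{j-1}\times W_j$. It is also independent of the ordinary entries of $\nu$ and of all earlier merges. It follows that the list of $\nu$ consists of $N$ independent uniform candidates, and that the special position is uniform and independent of this list.

This gives the following protocol for $\Index_N$ on input $(Y,i)$.
\begin{itemize}
\item The public coins determine $y_1,\dots,y_{j-1}$, the coset $X_{j-1}$, the ordinary entries of all merges before $\nu$, and $N$ independent uniform candidates for $\nu$.
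\item Alice uses $Y$ as the bits of $\nu$, and runs the algorithm through the end of $\nu$. She can do so because the earlier special entries have bit $0$, and retirement below level $j$ depends only on public data. She sends the memory state to Bob.
\item Bob declares the $i$th entry of $\nu$ to be special, and reads $(x_\nu,y_j)$ from it. He draws $y_{j+1},\dots,y_p$ given the earlier directions, and sets $s=x_\nu-\sum_{k>j}u_ky_k$, where the $u_k$ are the bits of $\nu$. He generates all later lists with special bit $1$ and finishes the stream. He does not need $Y$, because retirement does not depend on the bits. He outputs $0$ if the algorithm accepts, and $1$ otherwise.
\end{itemize}
The stream is distributed as $G_{\beta^t}$ given $Y_i=0$, and as $G_{\beta^{t-1}}$ given $Y_i=1$. Bob is therefore correct with probability at least $1/2+1/(8Q)$. Lemma~\ref{lem:index} gives the bound.
\end{proof}

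\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d$ be the largest integer with $Qd^{3dab}\le n$, and pad the graphs with isolated vertices. We first check that $d\ge d_0:=100(p+a)$. Since $a=O(\log^*p)$ and $b=O(a\log p)$,
\[
\log\bigl(Qd_0^{3d_0ab}\bigr)=O\bigl(p\,(\log p\cdot\log^*p)^2\bigr).
\]
This is at most $\log n$ by the assumption on $Q$, provided that $c$ is small enough.

Clearly $N\ge1$, so $N\ge|\Gamma|M/(24QL^2)$. By Lemma~\ref{lem:reduction}, the space $S$ satisfies
\[
S\ge\frac{|\Gamma|M}{768\,Q^3L^2}.
\]
The maximality of $d$ and the inequality $(d+1)^{d+1}\le d^{d+2}$ give $n\le Q|\Gamma|d^{6ab}$. Recall that $M=d^{(d-5)b/2}$ and $L=d^{3bp}$, and note that $Q\le d^p$ and $768\le d^2$. Hence
\[
\log_d\frac Sn\ \ge\ \frac{(d-5)b}2-2-4p-6bp-6ab\ \ge\ \frac{db}4,
\]
where the last step uses $d\ge100(p+a)$. On the other hand, $\log_dn\le p+3(d+2)ab\le4dab$. Therefore $S\ge n^{1+1/(16a)}$. Since $a=O(\log^*Q)$, the theorem follows.
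\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $q\ge10$, space $n^{1+\eps}$ handles a gap polynomial in $1/\eps$ in random order, but needs a gap that is a tower of height $\Omega(1/\eps)$ in adversarial order. In semi-streaming space, the two bounds become polylogarithmic and almost polynomial in $n$. Three questions remain.

First, does Theorem~\ref{thm:lower} hold for $3$-colorable graphs? Our ten colors come from two sides and five profile classes. Reaching three would seem to need a different way to combine the witnesses.

Second, for fixed $q$, does the adversarial space exponent tend to $1$ as $Q$ grows? If it does, is $1+\Theta(1/\log^*Q)$ the true rate? A closely related question is whether $Q=n^{o(1)}$ is possible in semi-streaming space.

Third, is $q^{O(\log t)}$ the right gap in random order, and can it be achieved by an algorithm that outputs a coloring? Our algorithm gives up on the edges that it uses for learning, so the second part needs a new idea.

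\end{document}
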